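\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}{Remark}[section]

\begin{document}
\title{A short proof of the Beale-Kato-Majda criterion\\
for the 3D magneto-hydrodynamics equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.}
We give a short proof of a theorem of Chen, Miao and Zhang: a smooth solution of
the viscous, resistive 3D MHD equations continues past $T$ if
$\sup_{j}\int_{T-\varepsilon}^T\|\Delta_j(\na\times u)\|_\infty dt$ is below an
absolute constant for some $\varepsilon>0$. The high frequencies of the velocity
are measured in the Serrin norm $L^2_tL^\infty_x$. This gives an $H^1$ estimate
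valid for every frequency cut-off, from which the theorem follows. No commutator,
interpolation or Calder\'on-Zygmund estimate is needed.

\section{Introduction}

This note concerns the incompressible magneto-hydrodynamics (MHD) system in $\R^3$,
\begin{equation}\label{mhd}
\left\{
\begin{aligned}
&\pa_t u-\nu\Delta u+\na P=b\cdot\na b-u\cdot\na u,\\
&\pa_t b-\eta\Delta b=b\cdot\na u-u\cdot\na b,\\
&\na\cdot u=\na\cdot b=0,\qquad (u,b)|_{t=0}=(u_0,b_0).
\end{aligned}
\right.
\end{equation}
The unknowns are the velocity $u$, the magnetic field $b$ and the total pressure
$P=p+\frac12|b|^2$. The constants $\nu$ and $\eta$ are positive, and
$w=\na\times u$ is the vorticity. Smooth solutions are taken in the classes
\[
X^\sigma[t_1,t_2)=C([t_1,t_2);H^\sigma)\cap C^1((t_1,t_2);H^\sigma)
\cap C((t_1,t_2);H^{\sigma+2}).
\]
The only result on (\ref{mhd}) that we shall quote is the classical local
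existence theorem (see \cite{FK,ST}), in the form that also serves as the setting
of \cite{CMZ}.

\begin{itemize}
\item[(L)] {\it Let $\sigma>\frac12$ and $R>0$. There is
$\tau=\tau(\sigma,R,\nu,\eta)>0$ such that all divergence-free data with
$\|(u_0,b_0)\|_{H^\sigma}\le R$ generate a solution in $X^\sigma[0,\tau)$. Two
solutions of class $X^\sigma$ with the same data agree as long as both exist.}
\end{itemize}

Beale, Kato and Majda \cite{BKM} proved that a smooth Euler flow continues past
$T$ when $w\in L^1(0,T;L^\infty)$. Planchon \cite{Pl} replaced this by a
smallness condition on the time integral of each dyadic block of $w$. The
corresponding results for ideal MHD, in \cite{CKS} and \cite{CCM}, involve both
$w$ and $\na\times b$. For $\nu,\eta>0$, He and Xin \cite{HX} and Zhou \cite{Zh}
found criteria on the velocity alone, among them
\begin{equation}\label{ends}
\int_0^T\|\na u\|_\infty dt<\infty\qquad\mbox{or}\qquad
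\int_0^T\|u\|_\infty^2dt<\infty .
\end{equation}
Chen, Miao and Zhang \cite{CMZ} then showed that Planchon's condition on $w$ alone
is sufficient. Their theorem was carried over to magneto-micropolar fluids by Yuan
\cite{Yu}. It was sharpened by Cheskidov and Dai \cite{CD}, whose proof uses
paraproducts, commutators and a dissipation wavenumber.

The proof in \cite{CMZ} starts from the equations for $w$ and $\na\times b$, and
cuts each of four trilinear integrals into three frequency ranges. The pieces are
bounded by the Bernstein, Calder\'on-Zygmund and Gagliardo-Nirenberg inequalities.
The highest range has to be absorbed by the dissipation, so the cut-off in the
differential inequality depends on the norm being estimated. A second energy
estimate, based on the Kato-Ponce commutator inequality, then leads from $H^1$ to
$H^s$.

Most of this work can be avoided. The two criteria in (\ref{ends}) come from the
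same $H^1$ identity and differ by one integration by parts. We may therefore
measure the frequencies of $u$ below $2^N$ by the first integral, and those above
$2^N$ by the second. If $E(t)$ denotes the $\dot H^1$ energy plus the accumulated
dissipation, the second integral is $O(2^{-N}E(t))$ by the Cauchy-Schwarz
inequality. When each block of $w$ has time integral at most $\delta$, we obtain
\[
\log E(t)\le O(1)+C\delta N+O(2^{-N}E(t))
\]
with no relation imposed between $t$ and $N$. For small $\delta$ and large $N$,
this inequality forbids the value $E(t)=2^N$, so $E$ is bounded. Higher norms need
no separate estimate, because (L) gains two derivatives each time it is applied.

Several ingredients are borrowed. That $\na u$ controls the $H^1$ norm of $(u,b)$
goes back to \cite{HX,Zh}. The ideas of working at the $H^1$ level for this
criterion and of comparing $2^N$ with the enstrophy are from \cite{CMZ}. A
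decomposition of the velocity into an $L^1_t\mathrm{Lip}$ part and a Serrin part
was used in \cite{CMZ2} for Navier-Stokes uniqueness, and Miller \cite{Mi} proved
Navier-Stokes enstrophy bounds in sums of critical spaces. Choosing the cut-off
after integrating in time is familiar from logarithmic inequalities such as the
one in \cite[Section 2]{LMZ}. Our contribution is the combination just described,
in which the $H^1$ estimate controls its own Serrin term.

The result to be proved is the following.

\begin{Theorem}[Chen, Miao and Zhang \cite{CMZ}]\label{main}
There is an absolute constant $M>0$ with the following property. Let $s>\frac12$
and $0<T<\infty$, and let $(u,b)\in X^s[0,T)$ solve (\ref{mhd}) with
divergence-free data $(u_0,b_0)\in H^s$. With $\Delta_j$ as in Section 2, put
\[
\delta=\lim_{\varepsilon\to0}\,\sup_{j\in\Z}\int_{T-\varepsilon}^T
\|\Delta_j(\na\times u)\|_\infty dt .
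\]
If $\delta<M$, then $\delta=0$ and $(u,b)$ extends to a solution in $X^s[0,T')$
for some $T'>T$. If $\delta\ge M$, there is no such extension, that is, the
solution blows up at $T$.
\end{Theorem}

\begin{Remark}
The proof gives more, since only an average over $j$ enters (\ref{avg}) below. The
solution extends as soon as, for some $t_0\in(0,T)$,
\[
\liminf_{N\to\infty}\frac1N\sum_{j=0}^{N-1}\int_{t_0}^T\|\Delta_jw\|_\infty dt<M .
\]
In particular $\sup_j$ may be replaced by $\limsup_{j\to\infty}$, as was known
from \cite{CD}. We do not address the criterion of \cite{CD} that involves the
dissipation wavenumber.
\end{Remark}

\noindent{\bf Notation:} We write $\|\cdot\|_p$ for the norm of $L^p(\R^3)$. The
letters $C$ and $C_0$ denote positive absolute constants, and $C$ may vary between
occurrences. They do not depend on $\nu$, $\eta$, $s$, $T$, $N$ or the solution.

\section{Preliminaries}

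We use the usual dyadic partition of unity. Let $\chi,\varphi\ge0$ be smooth
radial functions, supported in $\{|\xi|\le\frac43\}$ and
$\{\frac34\le|\xi|\le\frac83\}$ respectively, with
$\chi(\xi)+\sum_{j\ge0}\varphi(2^{-j}\xi)=1$ on $\R^3$. Set
$\Delta_j=\varphi(2^{-j}D)$ and $S_j=\chi(2^{-j}D)$ for $j\in\Z$. Then
$0\le\chi\le1$, $\chi=1$ on $\{|\xi|\le\frac34\}$, and
\begin{equation}\label{tel}
S_N=S_0+\sum_{j=0}^{N-1}\Delta_j\qquad(N\ge1).
\end{equation}
For $m\in C_c^\infty(\R^3)$, the convolution kernel of $m(2^{-j}D)$ has a finite
$L^1$ norm that does not depend on $j$. Such operators, for example $\Delta_j$,
are thus bounded on $L^\infty$ uniformly in $j\in\Z$.

\begin{Lemma}\label{lem}
Let $u\in H^2(\R^3)$ be divergence-free, $w=\na\times u$ and $N\ge1$. Then
\begin{align}
\|u-S_Nu\|_\infty^2&\le C2^{-N}\|\na^2u\|_2^2,\label{high}\\
\|\na S_Nu\|_\infty&\le C\|u\|_2+C\sum_{j=0}^{N-1}\|\Delta_jw\|_\infty .\label{low}
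\end{align}
\end{Lemma}

\begin{proof}
By Fourier inversion and the Cauchy-Schwarz inequality,
\[
\|u-S_Nu\|_\infty^2\le C\Big(\int_{|\xi|\ge\frac34 2^N}|\hat u|\,d\xi\Big)^2
\le C\|\na^2u\|_2^2\int_{|\xi|\ge\frac34 2^N}\frac{d\xi}{|\xi|^4},
\]
which is (\ref{high}). In the same way $\|\na S_0u\|_\infty\le C\|u\|_2$. Next,
take $\psi\in C_c^\infty(\R^3\setminus\{0\})$ equal to $1$ on the support of
$\varphi$. From $-\Delta u=\na\times w$ we get
\[
\pa_k\Delta_ju=m_k(2^{-j}D)\times\Delta_jw,\qquad
m_k(\xi)=-\psi(\xi)\frac{\xi_k\,\xi}{|\xi|^2}\in C_c^\infty .
\]
Hence $\|\na\Delta_ju\|_\infty\le C\|\Delta_jw\|_\infty$, and (\ref{low}) follows
from (\ref{tel}).
\end{proof}

\section{Proof of Theorem \ref{main}}

Write $z=(u,b)$ and $\mu=\min(\nu,\eta)$. On $(0,T)$, the function $z$ is $C^1$
with values in $L^2$ and continuous with values in
$H^{s+2}\subset H^2\cap W^{1,\infty}$. This justifies the computations below.

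\medskip
{\bf Step 1.} The $H^1$ bound.
\smallskip

Testing (\ref{mhd}) against $z$ shows that $\|z(t)\|_2\le\|z(0)\|_2$. Testing it
against $-\Delta z$ gives
\begin{align*}
\frac12\frac d{dt}\|\na z\|_2^2+\mu\|\na^2z\|_2^2
\le\sum_k\int_{\R^3}\Big[&\pa_k(b\cdot\na b-u\cdot\na u)\cdot\pa_ku\\
&+\pa_k(b\cdot\na u-u\cdot\na b)\cdot\pa_kb\Big]dx .
\end{align*}
On the right, the terms containing second derivatives add up to the divergence of
$(\pa_ku\cdot\pa_kb)\,b-\frac12|\pa_kz|^2u$, so they integrate to zero. Every
remaining term has a factor $\na u$. After relabelling indices, the right side is
$\sum_{i,k}\int\pa_ku_i\,Q_{ik}\,dx$, where
\[
Q_{ik}=\sum_l\big(\pa_kb_l\,\pa_lb_i-\pa_ku_l\,\pa_lu_i
+\pa_lb_k\,\pa_lb_i-\pa_ib_l\,\pa_kb_l\big).
\]
All we need about $Q$ is that it is quadratic in $\na z$, so that
\[
\|Q\|_1\le C\|\na z\|_2^2,\qquad \|\na Q\|_1\le C\|\na z\|_2\|\na^2z\|_2 .
\]
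Let $N\ge1$ be any integer. We write $u=S_Nu+(u-S_Nu)$ in the factor $\pa_ku_i$
and integrate the second part by parts:
\begin{align*}
\sum_{i,k}\int_{\R^3}\pa_ku_i\,Q_{ik}\,dx
&\le C\|\na S_Nu\|_\infty\|Q\|_1+C\|u-S_Nu\|_\infty\|\na Q\|_1\\
&\le C\Big(\|\na S_Nu\|_\infty+\frac1\mu\|u-S_Nu\|_\infty^2\Big)\|\na z\|_2^2
+\frac\mu2\|\na^2z\|_2^2 .
\end{align*}
Thus, for any $t_0\in(0,T)$, the function
\[
E(t)=1+\|\na z(t)\|_2^2+\mu\int_{t_0}^t\|\na^2z\|_2^2\,dt',\qquad t_0\le t<T,
\]
satisfies
\[
\frac d{dt}\log E\le C\|\na S_Nu\|_\infty+\frac C\mu\|u-S_Nu\|_\infty^2 .
\]
Integrate this, and use Lemma \ref{lem} together with
$\int_{t_0}^t\|\na^2u\|_2^2\,dt'\le E(t)/\mu$. For all $t\in[t_0,T)$ and all
$N\ge1$ we obtain
\begin{equation}\label{key}
\log E(t)\le K+C_0\sum_{j=0}^{N-1}\int_{t_0}^T\|\Delta_jw\|_\infty dt'
+\frac C{\mu^2}\,\frac{E(t)}{2^N},
\end{equation}
where $K=\log E(t_0)+CT\|z(0)\|_2$. Define the absolute constant
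$M=(\log2)/C_0$.

Suppose that $E$ is unbounded. Being continuous, it takes the value $2^N$ for
every large $N$. Apply (\ref{key}) at a time when $E(t)=2^N$, divide by $C_0N$ and
let $N\to\infty$. The result is
\begin{equation}\label{avg}
M\le\liminf_{N\to\infty}\frac1N\sum_{j=0}^{N-1}\int_{t_0}^T\|\Delta_jw\|_\infty dt
\le\sup_{j\in\Z}\int_{t_0}^T\|\Delta_jw\|_\infty dt .
\end{equation}
If $\delta<M$, we can choose $t_0$ so that the last quantity is less than $M$. For
this $t_0$ the function $E$ is bounded, and hence so is $\|z(t)\|_{H^1}$ on
$[t_0,T)$.

\medskip
{\bf Step 2.} Continuation in $H^s$.
\smallskip

Suppose that $\|z(t)\|_{H^\sigma}$ stays bounded as $t\uparrow T$, for some
$\sigma>\frac12$. Apply (L) to the data $z(t_1)$, with $t_1<T$ so close to $T$
that $t_1+\tau>T$. We get a solution $\tilde z\in X^\sigma[t_1,t_1+\tau)$, and
$\tilde z=z$ on $[t_1,T)$ by uniqueness in $X^{\min(\sigma,s)}$. Since $\tilde z$
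is continuous at $T$ with values in $H^{\sigma+2}$, the norm
$\|z(t)\|_{H^{\sigma+2}}$ also stays bounded as $t\uparrow T$.

If $\delta<M$, Step 1 starts this induction at $\sigma=1$, so every Sobolev norm
of $z(t)$ stays bounded as $t\uparrow T$. The solution $\tilde z$ obtained for
$\sigma=s$ is then the required extension.

Finally, whenever $z$ extends past $T$ in the class $X^s$, the vorticity is
bounded near $T$ in $H^{s+1}\subset L^\infty$. As
$\|\Delta_jw\|_\infty\le C\|w\|_\infty$ for all $j\in\Z$, this forces $\delta=0$.
Therefore $\delta<M$ implies $\delta=0$, and $\delta\ge M$ rules out an extension.
Theorem \ref{main} is proved. \hfill$\square$

\begin{Remark}
An explicit $H^s$ bound, although not needed, also follows quickly from Step 1.
Put $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$. The inequality
$\langle\xi\rangle^s\le2^s(\langle\xi-\zeta\rangle^s+\langle\zeta\rangle^s)$ and
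Young's convolution inequality give
\[
\|z\otimes z\|_{H^s}\le C_s\|\hat z\|_1\|z\|_{H^s}\le C_s\|z\|_{H^2}\|z\|_{H^s},
\]
with $C_s$ depending only on $s$. The nonlinear terms of (\ref{mhd}) are sums of
first derivatives of entries of $z\otimes z$, so the $H^s$ inner product with $z$
yields
$\frac d{dt}\|z\|_{H^s}^2\le C_s\mu^{-1}\|z\|_{H^2}^2\|z\|_{H^s}^2$.
When $E$ is bounded, $\|z\|_{H^2}^2$ is integrable on $(t_0,T)$ and Gronwall's
lemma applies. With this variant, (L) is used just once, with $\sigma=s$.
\end{Remark}

\begin{thebibliography}{99}

\bibitem{BKM} J. T. Beale, T. Kato and A. Majda, Remarks on the breakdown of
smooth solutions for the 3-D Euler equations, {\it Comm. Math. Phys.} 94 (1984),
61--66.

\bibitem{CKS} R. E. Caflisch, I. Klapper and G. Steele, Remarks on singularities,
dimension and energy dissipation for ideal hydrodynamics and MHD, {\it Comm. Math.
Phys.} 184 (1997), 443--455.

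\bibitem{CCM} M. Cannone, Q. Chen and C. Miao, A losing estimate for the ideal MHD
equations with application to blow-up criterion, {\it SIAM J. Math. Anal.} 38
(2007), 1847--1859.

\bibitem{CMZ} Q. Chen, C. Miao and Z. Zhang, The Beale-Kato-Majda criterion for
the 3D magneto-hydrodynamics equations, {\it Comm. Math. Phys.} 275 (2007),
861--872; arXiv:math/0701054.

\bibitem{CMZ2} Q. Chen, C. Miao and Z. Zhang, On the uniqueness of weak solutions
for the 3D Navier-Stokes equations, {\it Ann. Inst. H. Poincar\'e Anal. Non
Lin\'eaire} 26 (2009), 2165--2180; arXiv:0808.3180.

\bibitem{CD} A. Cheskidov and M. Dai, Regularity criteria for the 3D Navier-Stokes
and MHD equations, arXiv:1507.06611.

\bibitem{FK} H. Fujita and T. Kato, On the Navier-Stokes initial value problem I,
{\it Arch. Rational Mech. Anal.} 16 (1964), 269--315.

\bibitem{HX} C. He and Z. Xin, On the regularity of weak solutions to the
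magnetohydrodynamic equations, {\it J. Differential Equations} 213 (2005),
235--254.

\bibitem{LMZ} Z. Lei, N. Masmoudi and Y. Zhou, Remarks on the blowup criteria for
Oldroyd models, {\it J. Differential Equations} 248 (2010), 328--341;
arXiv:0907.2745.

\bibitem{Mi} E. Miller, Navier-Stokes regularity criteria in sum spaces,
arXiv:2007.02023.

\bibitem{Pl} F. Planchon, An extension of the Beale-Kato-Majda criterion for the
Euler equations, {\it Comm. Math. Phys.} 232 (2003), 319--326.

\bibitem{ST} M. Sermange and R. Temam, Some mathematical questions related to the
MHD equations, {\it Comm. Pure Appl. Math.} 36 (1983), 635--664.

\bibitem{Yu} J. Yuan, Existence theorem and blow-up criterion of the strong
solutions to the magneto-micropolar fluid equations, arXiv:0706.2291.

\bibitem{Zh} Y. Zhou, Remarks on regularities for the 3D MHD equations,
{\it Discrete Contin. Dyn. Syst.} 12 (2005), 881--886.

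\end{thebibliography}
\end{document}
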